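\documentclass[a4paper,12pt]{article}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{The Critical Gain for Global Stability\\ of Multipath Congestion Control}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Kelly--Voice algorithm for multipath congestion control is locally stable when each route scales its gain by its own round-trip time. We show that no choice of the scaling constant makes it globally stable on all networks. If round-trip times differ by a factor of at most $\rho$, the largest safe constant has exact order $(\log\log\rho)/\rho$. This holds whenever the fairness and price exponents satisfy $1/\alpha+1/\beta<1$, and the convergence half holds for all exponents.
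\end{abstract}

\section{Introduction}

A sender with several paths through a network can shift its traffic away from congestion. It must do so on the basis of stale information, because news about a path takes one round trip to arrive. How fast can it afford to react?

The standard answer is due to \citet{KV}, whose algorithm is one of the foundations of Multipath TCP. Each route adjusts its rate according to
\[
(\text{growth rate of the route})=(\text{gain})\times\left(1-\frac{\text{price of the route}}{\text{marginal utility of the sender}}\right),
\]
where the price and the marginal utility are computed from delayed observations. Kelly and Voice prove \emph{local} stability when, on each route, the product of the gain and the round-trip time is below a constant. We call this product the \emph{scaled gain}. The appeal of their condition is that no route needs to know the delay of any other. Without delays, the algorithm is also \emph{globally} stable. To our knowledge, it has remained open whether their condition, possibly with a smaller constant, gives global stability with delays.

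We show that it does not, and we determine how much the gain must be reduced. Let $\alpha$ be the fairness exponent of the senders and $\beta$ the elasticity of the link prices. Suppose that $1/\alpha+1/\beta<1$. For the fairness of TCP, $\alpha=2$, this means $\beta>2$. Theorem~\ref{th:main} says that, among networks whose round-trip times differ by a factor of at most $\rho$, the critical scaled gain for global convergence is of order
\[
\frac{\log\log\rho}{\rho}.
\]
In the worst case, then, a rule based on each route's own delay must be almost as cautious as a rule based on the longest delay in the network.

The instability comes from backup routes. Suppose that a sender has a main route with a long round trip and a small backup route with a short one. If the main route collapses, the sender's marginal utility becomes very large, and it drives up the prices along the backup route. Other senders, whose main routes cross the same links, see this rise. They keep cutting their rates for a full round trip before they observe the effect of the cuts, so their main routes collapse in turn. We arrange groups of senders in a ring, around which the collapse travels forever.

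The double logarithm has a heuristic explanation. With scaled gain $\kappa$, a fast route can multiply a price by $e^{\beta\kappa\rho}$ during one long round trip. A slow route responds exponentially to its price, so it can collapse by a factor that is doubly exponential in $\kappa\rho$. The wave sustains itself when this factor outweighs a power of $1/\kappa$.

The convergence proof shows that no other mechanism does better. We use aggregate welfare as a potential, and charge the welfare lost through delays to the welfare gained by the routes that move the prices. The only large factor in this comparison measures how fast a sender's total rate can fall, and we prove that it is at most doubly exponential. The rest points may form continua, some of them suboptimal and on the boundary. We show that every solution nevertheless converges to a single optimal allocation.

The closest earlier results are the local theorems of \citet{KV} and \citet{Han}. The global results that we know of either omit the delays or treat senders with a single route. Section~\ref{sec:lit} gives details.

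\section{The Problem}

A network consists of finitely many sources $s$, links $j$ and routes $r$. A route uses a non-empty set of links and belongs to one source $s(r)$. We write $j\in r$ and $r\in s$. Every source has a route, and every link lies on a route. Traffic on route $r$ takes time $T_{rj}\ge0$ to reach link $j$, and feedback takes time $T_{jr}\geq0$ to return. The round-trip time $T_r=T_{rj}+T_{jr}>0$ is the same for all $j\in r$.

Let $x_r(t)$ be the sending rate on route $r$. The acknowledged rate of a source and the load of a link are
\[
y_s(t)=\sum_{r\in s}x_r(t-T_r),\qquad z_j(t)=\sum_{r\ni j}x_r(t-T_{rj}).
\]
Fix $\alpha,\beta>0$. Given weights $w_s>0$ and capacities $C_j>0$, the marginal utilities, link prices and route prices are
\[
u_s=w_sy_s^{-\alpha},\qquad p_j=(z_j/C_j)^\beta,\qquad q_r(t)=\sum_{j\in r}p_j(t-T_{jr}).
\]
The Kelly--Voice algorithm with gains $k_r>0$ is
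\begin{equation}\label{KV}
\dot x_r(t)=k_r\,x_r(t)\,v_r(t),\qquad v_r=1-\frac{q_r}{u_{s(r)}}.\tag{KV}
\end{equation}
Put $T=\max_rT_r$. By a \emph{solution} we mean one that starts from a positive continuous history on $[-2T,0]$. It is unique, and it exists and is positive for all time. Indeed, $v_r\le1$ bounds the rates on bounded time intervals, and this in turn bounds $v_r$ from below.

The algorithm is meant to maximize the concave welfare function
\[
\Phi(x)=\sum_sU_s\Big(\sum_{r\in s}x_r\Big)-\sum_jP_j\Big(\sum_{r\ni j}x_r\Big),\qquad x\geq0,
\]
where $U_s'(y)=w_sy^{-\alpha}$ and $P_j'(z)=(z/C_j)^\beta$. The optimal source totals and link loads are unique. The optimal route rates need not be.

\begin{definition}
The \emph{spread} of a network is $\max_rT_r/\min_rT_r$. The \emph{critical gain} $\kappa^*(\rho)$ is the supremum of the numbers $\kappa$ with the following property: on every network with spread at most $\rho$ and $k_rT_r\le\kappa$ for all $r$, every solution of \eqref{KV} converges to a maximizer of $\Phi$.
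\end{definition}

Two known results serve as benchmarks. Without delays, $\Phi$ is a Lyapunov function \citep{KMT,KV}. With delays, a unique maximizer with positive rates is locally stable if
\begin{equation}\label{eq:local}
k_rT_r(\alpha+\beta)<\pi/2\qquad\text{for all }r
\end{equation}
\citep{KV}. Condition \eqref{eq:local} does not involve the spread. The question is whether $\kappa^*(\rho)$ is likewise bounded away from zero.

\section{Gains and Global Convergence}\label{sec:main}

Write $\mu=1+\alpha+\beta$.

\begin{theorem}\label{th:main}
For all $\alpha,\beta>0$,
\[
\liminf_{\rho\to\infty}\frac{\rho\,\kappa^*(\rho)}{\log\log\rho}\ge\frac1\mu .
\]
If $1/\alpha+1/\beta<1$, then also
\[
\limsup_{\rho\to\infty}\frac{\rho\,\kappa^*(\rho)}{\log\log\rho}<\infty .
\]
\end{theorem}

The lower bound comes from an explicit criterion. It does not depend on the size or topology of the network, on the weights and capacities, or on the initial history.

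\begin{theorem}\label{th:conv}
Let $\alpha,\beta>0$, and put $\kappa=\max_rk_rT_r$ and $\theta=\mu T\max_rk_r$. If
\begin{equation}\label{eq:crit}
\mu\kappa\exp(4\theta e^\theta)\le\frac1{100},
\end{equation}
then every solution of \eqref{KV} converges to a single maximizer of $\Phi$.
\end{theorem}

The upper bound comes from a family of networks on which convergence fails for an open set of initial histories.

\begin{theorem}\label{th:wave}
Let $1/\alpha+1/\beta<1$. There is $A=A(\alpha,\beta)$ such that, for every sufficiently small $\kappa>0$, some network has the following properties.
\begin{enumerate}
\item[(i)] Every source has two routes, $k_rT_r=\kappa$ for all $r$, and the spread is at most $A\kappa^{-1}\log\log(1/\kappa)$.
\item[(ii)] The maximizer of $\Phi$ is unique, and all its rates are positive.
\item[(iii)] For a non-empty $C^1$-open set of initial histories, every source satisfies
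\[
\liminf_{t\to\infty}y_s(t)\le\kappa\qquad\text{and}\qquad\limsup_{t\to\infty}y_s(t)\ge\tfrac12 .
\]
\end{enumerate}
\end{theorem}

These networks satisfy \eqref{eq:local} by an arbitrarily wide margin, so their optimum is locally stable. Even so, every source repeatedly loses almost all of its throughput.

\begin{corollary}
If $1/\alpha+1/\beta<1$, no condition of the form $k_rT_r\le c(\alpha,\beta)$, with $c(\alpha,\beta)>0$, guarantees global convergence of \eqref{KV}.
\end{corollary}

\section{Discussion}

\subsection{A Common Bound on Delays}
A constant that works on all networks does exist if the routes know an upper bound on the round-trip times. If $k_r\le1/(120\mu T)$ for all $r$, then $\mu\kappa\le\theta\le1/120$, and \eqref{eq:crit} holds. The obstruction is therefore specific to scaling each gain by the route's own delay.

\subsection{The Networks in Theorem \ref{th:wave}}
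These networks are large: both the number of sources and the length of the backup routes grow as $\kappa\to0$. Theorem~\ref{th:main} concerns the worst case over topologies, as does \eqref{eq:local}. Large prices are not essential. Multiplying all prices and weights by one constant leaves \eqref{KV} unchanged, so the prices along our solutions can be kept below one and read as marking probabilities.

\subsection{Other Exponents}
In the construction, $N$ collapsed sources can raise the price of a link by a factor of about $N^{\alpha\beta/(\alpha+\beta)}$. To bring down $N$ other sources, this factor must be much larger than $N$, which is the condition $1/\alpha+1/\beta<1$. In the remaining range, which includes proportional fairness ($\alpha=1$), we prove only the lower bound. We do not know whether $\kappa^*(\rho)$ tends to zero there. We also leave open the best constant in Theorem~\ref{th:main}.

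\section{Literature}\label{sec:lit}

\citet{KMT} formulated congestion control as distributed welfare maximization and gave the Lyapunov argument without delays. For single routes, local conditions that involve only a route's own delay were developed by \citet{JT}, \citet{Mas} and \citet{Vin}. \citet{KV} and \citet{Han} obtained local conditions for multipath algorithms. Theorem~\ref{th:conv} is a global counterpart, and Theorem~\ref{th:wave} shows that its dependence on the spread has the right order when $1/\alpha+1/\beta<1$.

Global results with delays are available for single routes. \citet{DS} treat one link. \citet{RLA} and \citet{YDS} treat general networks, under conditions on utilities and prices that give stability for all delays. For multiple routes, \citet{Peng} prove global stability for a broad class of algorithms, in a model without feedback delays. \citet{WHR} observe that coupled multipath controllers can flap between paths. That effect is caused by packet-level randomness, whereas ours occurs in the deterministic fluid model.

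Several of our tools are borrowed. Bounding overshoot by the growth possible during one delay goes back to \citet{Wright}. To pass from rest points to optimal points, we classify rest points as maximizers on faces and then use the logarithmic growth rate of an unused coordinate. This is a deterministic form of the argument in \citet[Lemmas 2 and 4]{BFR}. The entropy function in Lemma~\ref{lem:point} is Volterra's classical Lyapunov function. A wave that circulates on a ring long enough for each part to recover is the familiar re-entry mechanism of excitable media \citep{WR}.

\section{Proofs}

\subsection{Proof of Theorem \ref{th:main}}
We deduce the result from Theorems~\ref{th:conv} and~\ref{th:wave}, which are proved below.

Fix $a\in(0,1)$. Suppose that the spread is at most $\rho$ and that $\kappa\le a\log\log\rho/(\mu\rho)$. Then $\theta\le\mu\kappa\rho\le a\log\log\rho$, so $\exp(4\theta e^\theta)=\rho^{o(1)}$. Hence \eqref{eq:crit} holds for large $\rho$. Letting $a\uparrow1$ gives the lower bound.

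For the upper bound, take $\rho$ large and apply Theorem~\ref{th:wave} with $\kappa=A\log\log\rho/\rho$. Since $1/\kappa\le\rho$, the resulting network has spread at most $\rho$. Thus $\kappa^*(\rho)\le\kappa$. \qed

\subsection{Proof of Theorem \ref{th:conv}}

Lemmas~\ref{lem:bounds} to~\ref{lem:diss} show that $x_rv_r^2$ is integrable. Lemma~\ref{lem:opt} deduces that all limit points are optimal, and Lemma~\ref{lem:point} that there is only one. Fix a solution, and put
\[
\hat k=\max_rk_r,\qquad\Lambda=\exp(2\theta e^\theta),\qquad\xi_r(t)=x_r(t-T_r).
\]
In this subsection, the constant $C$ and the terms $O(1)$ may depend on the network and the solution, but not on time.

\begin{lemma}\label{lem:bounds}
Each $x_r$ and $v_r$ is bounded, and each $y_s$ is bounded away from zero.
\end{lemma}

\begin{proof}
For $t\ge T$ we have $\xi_r\ge e^{-\kappa}x_r$. Moreover, $q_r\ge(\xi_r/C_j)^\beta$ for $j\in r$, and $u_{s(r)}\le w_{s(r)}\xi_r^{-\alpha}$. So $v_r<0$ whenever $x_r$ is large, and $x_r$ is bounded. It follows that $q_r$, $1/u_s$ and $v_r$ are bounded.

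Consequently $y_s(t')\le Cy_s(t)$ for $t\ge2T$ and $t'\in[t-T,t]$. If $y_s(t)$ is small enough, then $v_r>0$ on $[t-T,t]$ for all $r\in s$, and so $\dot y_s(t)>0$.
\end{proof}

The next lemma limits the speed of a collapse. It is the source of the double exponential.

\begin{lemma}\label{lem:collapse}
For all large $t$ and all $r\in s$, we have $u_s(t)\le\Lambda u_s(t-T_r)$.
\end{lemma}

\begin{proof}
For $r\in s$, let $\phi_r=\xi_r/y_s$ and $b_r(t)=k_rq_r(t-T_r)/u_s(t-T_r)$. Put $\bar k=\sum_{r\in s}\phi_rk_r$ and $B=\sum_{r\in s}\phi_rb_r$. For large $t$,
\[
\dot y_s/y_s=\bar k-B,\qquad\dot\phi_r=\phi_r(k_r-b_r-\bar k+B).
\]
Since $\sum\phi_rb_r^2\ge B^2$, we get $\sum\dot\phi_rb_r\le\hat kB$. Since $\dot q_r\le\beta\hat kq_r$, we also get $\dot b_r/b_r\le(\alpha+\beta)\hat k-\alpha B(t-T_r)$. Therefore
\[
\dot B\le B\Big(\mu\hat k-\alpha\min_{[t-T,t]}B\Big).
\]
In particular $\dot B\le\mu\hat kB$, so for large $t$ the minimum is at least $e^{-\theta}B(t)$. Comparison with the logistic equation gives $\limsup\alpha B\le\mu\hat ke^\theta$. Hence eventually $\dot u_s/u_s\le\alpha B\le2\mu\hat ke^\theta$. Integrate this over $[t-T_r,t]$.
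\end{proof}

For $v\le1$, define $\psi(v)=v^2/(2-v)$. This function is convex, and $\psi(0)=0$. It satisfies $v^2\le3\psi(v)$ for $|v|\le1$, and $|v|\le3\psi(v)$ for $v<-1$.

\begin{lemma}\label{lem:ineq}
Let $u,q,\tilde u,\tilde q>0$ with $u\le\Lambda\tilde u$. Put $v=1-\tilde q/\tilde u$ and $E^2=(\sqrt u-\sqrt{\tilde u})^2+(\sqrt q-\sqrt{\tilde q})^2$. Then
\[
v(u-q)\ge\tfrac12\psi(v)(u+q)-8\Lambda E^2 .
\]
\end{lemma}

\begin{proof}
Let $S=u+q$, $\tilde S=\tilde u+\tilde q$ and $\omega=|\tilde u-\tilde q|/\tilde S$. Then $|v|=\omega\tilde S/\tilde u$ and $\psi(v)=\omega|v|\le|v|$. If $q\ge3u$ and $\tilde q\ge3\tilde u$, then $v(u-q)\ge|v|S/2$ and we are done. Otherwise, $\min(S,\tilde S)\le4\Lambda\tilde u$.

Let $\varphi$ and $\tilde\varphi$ be the polar angles of $(\sqrt u,\sqrt q)$ and $(\sqrt{\tilde u},\sqrt{\tilde q})$. These two points are at distance $E$, so
\[
\Big|\frac{u-q}S-\frac{\tilde u-\tilde q}{\tilde S}\Big|=|\cos2\varphi-\cos2\tilde\varphi|\le2|\sin(\varphi-\tilde\varphi)|\le\frac{2E}{\max(S,\tilde S)^{1/2}} .
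\]
It follows that
\[
v(u-q)\ge\frac{S\tilde S}{\tilde u}\Big(\omega^2-\frac{2\omega E}{\max(S,\tilde S)^{1/2}}\Big)\ge\frac{S\tilde S}{\tilde u}\Big(\frac{\omega^2}2-\frac{2E^2}{\max(S,\tilde S)}\Big).
\]
The right side equals $\frac12\psi(v)S-2E^2\min(S,\tilde S)/\tilde u$.
\end{proof}

\begin{lemma}\label{lem:diss}
Under \eqref{eq:crit}, $\int_0^\infty x_rv_r^2\,dt<\infty$ for every $r$.
\end{lemma}

\begin{proof}
Define the dissipation at a link and at a source by
\begin{align*}
D_j(t)&=p_j(t)\sum_{r\ni j}k_rx_r(t-T_{rj})\,\psi(v_r(t-T_{rj})),\\
D_s(t)&=u_s(t)\sum_{r\in s}k_r\xi_r(t)\,\psi(v_r(t-T_r)),
\end{align*}
and let $D=\sum_jD_j+\sum_sD_s$. Unmarked integrals run over $[t_0,t_1]$, where $t_0$ is large and fixed and $t_1$ is arbitrary. By Lemma~\ref{lem:bounds}, shifting an integrand by a delay changes its integral by $O(1)$.

\emph{Step 1: dissipation controls price movements.} Fix $j\in r$, and let $\nu=\dot z_j/(\hat kz_j)\le1$. The weights $k_{r'}x_{r'}(t-T_{r'j})/(\hat kz_j(t))$, for $r'\ni j$, sum to at most one. Jensen's inequality therefore gives $\hat kp_j\psi(\nu)\le D_j/z_j$.

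Let $\underline p$ be the minimum of $p_j$ on $[t-T_r,t]$, and let $M$ be the maximum of $\sqrt{p_j}-\sqrt{\underline p}$ there. Differentiating $(\sqrt{p_j}-\sqrt{\underline p})^2$ yields
\[
M^2\le\int_{t-T_r}^t\beta\hat k\,\big(\sqrt{p_j}-\sqrt{\underline p}\big)\sqrt{p_j}\,|\nu| .
\]
Where $\nu<-1$, the integrand is at most $3\beta\hat kp_j\psi(\nu)$. Where $|\nu|\le1$, it is at most
\[
\frac{M^2}{2T_r}+\frac{T_r}2(\beta\hat k)^2p_j\nu^2\le\frac{M^2}{2T_r}+\frac32\theta\beta\hat kp_j\psi(\nu).
\]
Hence $M^2\le6(1+\theta)\beta\int_{t-T_r}^tD_j/z_j$.

Multiply this by $k_rx_r(t-T_{rj})$. For $t'\in[t-T_r,t]$ we have $x_r(t-T_{rj})\le e^\kappa x_r(t'-T_{rj})$, and also $(1+\theta)e^\kappa\le e^{2\theta}\le\Lambda$. Integrating in $t$, using $k_rT_r\le\kappa$, and summing over $r\ni j$, we obtain
\begin{equation}\label{eq:link}
\sum_{r\ni j}\int k_rx_r(t-T_{rj})\Big(\sqrt{p_j(t)}-\sqrt{p_j(t-T_r)}\Big)^2dt\le6\Lambda\beta\kappa\int D_j+O(1).
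\end{equation}
The same argument with $(u_s,y_s,\alpha)$ in place of $(p_j,z_j,\beta)$ gives
\begin{equation}\label{eq:source}
\sum_{r\in s}\int k_r\xi_r(t)\Big(\sqrt{u_s(t)}-\sqrt{u_s(t-T_r)}\Big)^2dt\le6\Lambda\alpha\kappa\int D_s+O(1).
\end{equation}

\emph{Step 2: the welfare balance.} The function $\sum_sU_s(y_s(t))-\sum_jP_j(z_j(t))$ is bounded. Integrate its derivative, and shift the term indexed by $(j,r)$ by $T_{jr}$. Because $T_{rj}+T_{jr}=T_r$, this gives
\[
\sum_r\int k_r\xi_r(t)\,v_r(t-T_r)\big(u_{s(r)}(t)-q_r(t)\big)\,dt=O(1).
\]
By Lemma~\ref{lem:collapse}, we may apply Lemma~\ref{lem:ineq} with $\tilde u=u_{s(r)}(t-T_r)$ and $\tilde q=q_r(t-T_r)$. The main terms sum to $\frac12\int D+O(1)$. For the error terms, the triangle inequality in $\ell^2$ gives
\[
\Big(\sqrt{q_r(t)}-\sqrt{q_r(t-T_r)}\Big)^2\le\sum_{j\in r}\Big(\sqrt{p_j(t-T_{jr})}-\sqrt{p_j(t-T_{jr}-T_r)}\Big)^2 .
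\]
After shifting back by $T_{jr}$, we can use \eqref{eq:link} and \eqref{eq:source}. The result is
\[
\big(\tfrac12-48\mu\kappa\Lambda^2\big)\int D\le O(1).
\]
The coefficient is positive by \eqref{eq:crit}, so $D$ is integrable. By Lemma~\ref{lem:bounds}, $u_s$ is bounded below and $v_r^2\le C\psi(v_r)$, which completes the proof.
\end{proof}

\begin{lemma}\label{lem:opt}
We have $\dot x\to0$, all $y_s$ and $z_j$ converge, and every limit point of $x$ maximizes $\Phi$.
\end{lemma}

\begin{proof}
The function $x_rv_r$ is uniformly continuous and square integrable, so it tends to zero. Thus $\dot x\to0$, and delays can be ignored in the limit. Every limit point $\bar x$ then satisfies $\bar x_r\,\partial_r\Phi(\bar x)=0$ for all $r$. By concavity, $\bar x$ maximizes $\Phi$ among the allocations whose support is contained in that of $\bar x$.

Since $\Phi$ is a strictly concave function of the totals $(y,z)$, the support of $\bar x$ determines these totals. They therefore take finitely many values on the limit set. That set is connected, so they take only one. Hence $y_s$, $z_j$ and $v_r$ converge.

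If $\lim v_r>0$, then $\log x_r\to\infty$, contrary to Lemma~\ref{lem:bounds}. So $\partial_r\Phi(\bar x)\le0$ for all $r$, and $\bar x$ is a global maximizer.
\end{proof}

\begin{lemma}\label{lem:point}
The solution has only one limit point.
\end{lemma}

\begin{proof}
Let $x^*$ be a limit point, and use stars for values at $x^*$. Write $s=s(r)$ and $\Delta_r=u_s-q_r$. Then $\Delta_r^*\le0$ and $x_r^*\Delta_r^*=0$. Define
\begin{align*}
V&=\sum_r\frac{u_s^*}{k_r}\Big(x_r-x_r^*+x_r^*\log\frac{x_r^*}{x_r}\Big),\\
W&=\sum_s(y_s-y_s^*)(u_s^*-u_s)+\sum_j(z_j-z_j^*)(p_j-p_j^*),
\end{align*}
with $0\log0=0$. Every summand is non-negative, $W\to0$, and $\liminf V=0$. We have
\begin{align*}
\dot V={}&\sum_ru_s^*(x_r-\xi_r)v_r+\sum_r\frac{u_s^*}{u_s}\xi_r\Delta_r^*+\sum_r(\xi_r-x_r^*)(\Delta_r-\Delta_r^*)\\
&+\sum_r\Big(\frac{u_s^*}{u_s}-1\Big)(\xi_r-x_r^*)(\Delta_r-\Delta_r^*).
\end{align*}
We integrate over $[t_1,t_2]$, writing $o(1)$ for terms that vanish as $t_1\to\infty$, uniformly in $t_2$.

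Since $\log x_r$ is Lipschitz, $|x_r-\xi_r||v_r|\le C\big(x_rv_r^2+\int_{t-T}^tx_rv_r^2\big)$. So the first sum contributes $o(1)$, by Lemma~\ref{lem:diss}. The second sum is non-positive. The third contributes $-\int W+o(1)$, by the same shifts as before.

For the fourth sum, suppose that $\max_r|\xi_r-x_r^*|\le\eta$ on $[t_1,t_2]$. Expand $\Delta_r-\Delta_r^*$ into its source term and its link terms. For large $t$ we have $(u_s-u_s^*)^2\le CW$, and $(p_j-p_j^*)^2\le CW$ if $z_j^*>0$. The corresponding terms contribute at most $C\eta\int W+o(1)$. If $z_j^*=0$ and $j\in r$, then $x_r^*=0$ and $\xi_r(t)p_j(t-T_{jr})\le W(t-T_{jr})$. Since $u_s^*/u_s\to1$, these terms obey the same bound once $t_1$ is large.

Fix $\eta$ with $C\eta\le1$. Then $V(t_2)\le V(t_1)+o(1)$ as long as $\xi$ stays within $\eta$ of $x^*$. At large times this proviso holds whenever $V$ is small, because $\xi-x\to0$. Starting from large times at which $V$ is arbitrarily small, we conclude that $V\to0$. Hence $x\to x^*$.
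\end{proof}

Lemmas~\ref{lem:opt} and~\ref{lem:point} prove Theorem~\ref{th:conv}.

\subsection{Proof of Theorem \ref{th:wave}}

We define the network and establish some a priori bounds. We then show that a collapsed group of sources recovers (Lemma~\ref{lem:rec}) and brings down the next group (Lemma~\ref{lem:trans}). An induction around the ring completes the proof.

\paragraph{Parameters.}
Let $\gamma=\alpha\beta/(\alpha+\beta)>1$ and $\delta=(1-1/\gamma)/100$. Note that $\alpha,\beta>1$. Put
\begin{gather*}
N=\big\lceil e^{\log^2(1/\kappa)}\big\rceil,\qquad\eps=N^{-\gamma/\alpha},\qquad\lambda=N^{-\gamma/\beta},\qquad L=\log\frac1\eps,\\
Q=\frac{2L}\kappa,\qquad K=\frac{2\log L}{\beta\delta},\qquad\tau=\frac\kappa K,\qquad m=\lceil\kappa^{-2}\rceil+1 .
\end{gather*}
Then $N\eps\lambda=1$ and $\eps^\alpha=\lambda^\beta=N^{-\gamma}$.

From now on, $c$ and $C$ are positive constants that depend only on $\alpha$ and $\beta$. Asymptotic notation refers to $\kappa\to0$ and is uniform in everything else. We use the following separation of scales throughout. The number $e^K$ is a fixed power of $L$, and $L$ is of order $\log^2(1/\kappa)$. Every fixed power of $1/\kappa$ is negligible compared with every positive power of $N$.

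\paragraph{The network.}
There are $m$ groups, indexed modulo $m$. Each consists of $N$ sources of weight one. Each source has a \emph{slow} route, with round-trip time $1$ and gain $\kappa$, and a \emph{fast} route, with round-trip time $\tau$ and gain $K$. We take $T_{rj}=T_{jr}=T_r/2$. Three links are attached to each source of group $i$:
\begin{itemize}
\item a link of capacity $1$, used only by its slow route;
\item a link of capacity $1/N$, used only by its fast route;
\item a shared link of capacity $1/(\lambda Q^{1/\beta})$, used by its slow route and by all $N$ fast routes of group $i-1$.
\end{itemize}
The spread is $K/\kappa$, which proves (i).

Every route has a private link, so $\Phi$ is strictly concave. Its maximizer is therefore unique, and by symmetry it treats all sources alike. The slow rates cannot vanish there, since a slow route would then be cheaper than a fast one. If the fast rates vanished and the slow rates were $g$, a fast route would cost $QN^{1-\gamma}g^\beta<g^\beta$, which is less than a slow one. This proves (ii).

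\paragraph{The equations.}
Write $g_s$ for the slow rate of source $s$ and $\eps f_s$ for its fast rate. Let $\bar f_i$ be the average of $f_s$ over group $i$. Put $G_s(t)=g_s(t-1)$ and $d=(1+\tau)/2$. We call $I_i(t)=\bar f_{i-1}(t-d)$ the \emph{input} of group $i$. For $s$ in group $i$ we have $y_s=G_s+\eps f_s(t-\tau)$, and \eqref{KV} becomes
\begin{equation}\label{eq:ring}
(\log g_s)'=\kappa\big[1-y_s^\alpha(G_s^\beta+\pi_s)\big],\qquad(\log f_s)'=K\big[1-F_s-\zeta_s\big],
\end{equation}
where
\begin{align*}
\pi_s&=Q(\lambda G_s+I_i)^\beta,\\
F_s&=y_s^\alpha\big(f_s(t-\tau)/\lambda\big)^\beta=\big(G_s/\eps+f_s(t-\tau)\big)^\alpha f_s(t-\tau)^\beta,\\
\zeta_s&=y_s^\alpha\,Q\sum_{s'\text{ in group }i+1}\big(\lambda g_{s'}(t-d)+\bar f_i(t-\tau)\big)^\beta .
\end{align*}
Let $g_s^0=\eps^2$ in group $0$, and $g_s^0=1$ in the other groups. We consider any positive $C^1$ history on $[-2,0]$ such that, for all $s$,
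\[
|\log(g_s/g_s^0)|<\kappa^2,\quad|\log(f_s/\lambda)|<\kappa^2,\quad|(\log g_s)'|<\kappa,\quad|(\log f_s)'|<\kappa .
\]
These histories form a non-empty open set. At all times, $(\log g_s)'\le\kappa$ and $(\log f_s)'\le K$.

Put $\chi=\kappa^{3/\beta}$ and $R=3L/(2\kappa)$. We use three terms.
\begin{itemize}
\item An input is \emph{quiet} when it is at most $\chi$.
\item A group is \emph{balanced} at $t$ if its values $\log g_s(t)$ differ by at most $20\delta L$.
\item A group is \emph{down} at $\sigma\geq0$ if, for all its sources $s$ and $s'$,
\[
|\log g_s+2L|\le5\delta L\ \text{ on }[\sigma-1,\sigma],\qquad f_s(\sigma)\le L^{1/(2\beta)}f_{s'}(\sigma).
\]
\end{itemize}

\begin{lemma}\label{lem:apriori}
The following hold for $t\ge0$.
\begin{enumerate}
\item[(a)] We have $g_s\le e^\kappa$, $F_s\le1+\sqrt\kappa$ and $f_s\le1+o(1)$.
\item[(b)] We have $(\log g_s)'\ge-(2+o(1))L$. If $G_s\le\eps^\delta$, then $(\log g_s)'=(1-o(1))\kappa$.
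\item[(c)] If $g_s(t-2)\ge\eps^{0.7}$, then $f_s(t)\le\chi$.
\item[(d)] If the group of $s$ has been balanced at all times up to $t$, then $\zeta_s(t)\le\kappa$, $f_s(t-\tau)\le e^\kappa f_s(t)$ and $f_s(t)\ge\lambda/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) If $g_s>e^\kappa$, then $G_s>1$, and $g_s$ is decreasing. This proves the first bound. With $\phi=\eps f_s(t-\tau)/y_s\in[0,1]$,
\[
(\log F_s)'(t)=(\beta+\alpha\phi)(\log f_s)'(t-\tau)+\alpha(1-\phi)(\log g_s)'(t-1)\le(\alpha+\beta)K .
\]
On $[0,\tau]$, the initial history gives $F_s\le1+\sqrt\kappa$. Suppose that $F_s(t)>1+\sqrt\kappa$ at a later time. Since $K\tau=\kappa$, we get $F_s(t-\tau)\ge1+\sqrt\kappa/2$. Hence $(\log F_s)'(t)\le-\beta K\sqrt\kappa/2+\alpha\kappa<0$. This proves the second bound. The third follows from $F_s\ge f_s(t-\tau)^{\alpha+\beta}$.

(b) By (a), $y_s\le G_s+2\eps\le1+o(1)$ and $\pi_s\le(1+o(1))Q$. Now use $\kappa Q=2L$ and $Q\eps^{\alpha\delta}=o(1)$.

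(c) For $t\le1$ we have $f_s(t)\le2\lambda e^K\le\chi$. For $t\geq1$, the bound $F_s(t-1)\le2$ gives $f_s(t-1-\tau)^\beta\le2\eps^{0.3\alpha}$. From then until $t$, $f_s$ grows by a factor of at most $e^{2K}$, so $f_s(t)\le\chi$.

(d) For $s'$ in the same group, balance gives $y_s\le\eps^{-20\delta}G_{s'}+2\eps$. By (a), it follows that $y_s^\alpha f_{s'}(t-\tau)^\beta\le C\eps^{\alpha(1-20\delta)}$. Therefore
\[
\zeta_s\le CQN\eps^{\alpha(1-20\delta)}=CQN^{-4(\gamma-1)/5}\le\kappa .
\]
Thus $(\log f_s)'\ge-K$ up to time $t$, which gives the second claim. If $f_s\le\lambda/2$, then $F_s\le(1+o(1))2^{-\beta}$, and $f_s$ is increasing. This gives the third.
\end{proof}

\begin{lemma}\label{lem:rec}
\begin{enumerate}
\item[(a)] Suppose that a group is down at $\sigma$, that $\bar t\ge\sigma+R$, and that the group's input is quiet on $(\sigma+R,\bar t\,]$. Then the group is balanced on $[\sigma,\bar t\,]$. Its sources satisfy $g_s(t)\ge\eps^{0.7}$ for $\sigma+R-3\le t\le\bar t$, and $g_s(t)\ge1-\sqrt\kappa$ for $\sigma+\kappa^{-2}\le t\le\bar t$.
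\item[(b)] If a group other than $0$ has a quiet input on $[0,\bar t\,]$, its sources satisfy $g_s\ge1-\sqrt\kappa$ on $[-2,\bar t\,]$. In particular, it is balanced there.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) On $[\sigma,\sigma+R]$ we have $\log G_s\le(-\frac12+5\delta)L$. By Lemma~\ref{lem:apriori}(b), $(\log g_s)'=(1-o(1))\kappa$ there, whatever the input.

After that time the input is quiet, so $\pi_s\le Q(2\chi)^\beta\le\kappa$. Hence $(\log g_s)'\ge-\kappa$ and $G_s\le e^\kappa g_s$. If $g_s\le1-\sqrt\kappa$, then $y_s\le1-\sqrt\kappa/2$, and
\begin{equation}\label{eq:grow}
(\log g_s)'\ge\kappa\big[1-(1-\sqrt\kappa/2)(1+\kappa)\big]\ge\kappa^{3/2}/4 .
\end{equation}
If $g_s\le\eps^{2\delta}$, the rate is still $(1-o(1))\kappa$. These bounds, together with $g_s\le e^\kappa$ and $(\log g_s)'\le\kappa$, give
\[
\big|\log g_s(t)-\min\{0,\ \kappa(t-\sigma)-2L\}\big|\le6\delta L\qquad\text{on }[\sigma,\bar t\,].
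\]
The first two claims follow. The third follows from \eqref{eq:grow} and $R+4L\kappa^{-3/2}\le\kappa^{-2}$.

(b) The initial history exceeds $1-\sqrt\kappa$, and \eqref{eq:grow} prevents $g_s$ from crossing this level.
\end{proof}

\begin{lemma}\label{lem:trans}
Suppose that groups $i$ and $i+1$ have been balanced up to time $\sigma$. Suppose that group $i$ is down at $\sigma$, and that its sources satisfy $f_s\le\chi$ on $[\sigma-1,\sigma]$. Suppose also that $g_s(\sigma)\ge1-\sqrt\kappa$ in group $i+1$.

Then there is $\sigma'\in[\sigma+3,\sigma+L]$ such that group $i+1$ is balanced up to $\sigma'$ and down at $\sigma'$, and its sources satisfy $g_s\ge1/2$ on $[\sigma,\sigma'-2]$.
\end{lemma}

\begin{proof}
\emph{Step 1: the fast routes of group $i$ grow.} Let $s$ be in group $i$, and let $t\in[\sigma,\sigma+L]$. Then $G_s/\eps=o(1)$. The group remains balanced, by Lemma~\ref{lem:rec}(a) with $\bar t=\sigma+R$. So whenever $f_s^\beta\le1-\delta$, Lemma~\ref{lem:apriori}(d) gives
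\[
(\log f_s)'\ge K\big(1-\kappa-(1+o(1))f_s^\beta\big)\ge\delta K/2 .
\]
Thus $f_s^\beta$ increases until it reaches $1-\delta$, and then stays at or above that level. During the increase, $\int Kf_s^\beta\,dt\le2/(\beta\delta)$. Since $\kappa KL=o(1)$, we obtain
\begin{equation}\label{eq:rise}
\min\big\{(1-\delta)^{1/\beta},\ cf_s(\sigma)e^{K(t-\sigma)}\big\}\le f_s(t)\le f_s(\sigma)e^{K(t-\sigma)} .
\end{equation}

\emph{Step 2: the input $I=I_{i+1}$ rises sharply.} Define $t^*$ and $h$ by
\[
\bar f_i(\sigma)\,e^{K(t^*-d-\sigma)}=L^{-1/\beta},\qquad h=\frac{2\log K}{\beta K}=o(1).
\]
Since $\lambda/2\le\bar f_i(\sigma)\le\chi$, we have $t^*-\sigma\to\infty$ and $t^*-\sigma=o(L)$. We claim that
\begin{align}
LI^\beta&\le L\kappa^3+e^{\beta K(t-t^*)}&&\text{on }[\sigma,t^*],\label{eq:I1}\\
LI^\beta&\ge cK^2&&\text{on }[t^*+h,\,t^*+1],\label{eq:I2}\\
I^\beta&\ge1-\delta&&\text{on }[t^*+\delta,\,t^*+1].\label{eq:I3}
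\end{align}
The first bound follows from the upper bound in \eqref{eq:rise} and the hypothesis on $[\sigma-1,\sigma]$.

For the other two, consider the numbers $f_s(\sigma)e^{K(t-d-\sigma)}$. Their average is $L^{-1/\beta}e^{K(t-t^*)}$. Because group $i$ is down, each lies within a factor $L^{1/(2\beta)}$ of this average. At $t=t^*+h$ the average is $(K^2/L)^{1/\beta}$, so all of them are $o(1)$. At $t=t^*+\delta$ the average is $L^{1/\beta}$, so all of them are at least $L^{1/(2\beta)}$. The lower bound in \eqref{eq:rise} is non-decreasing in time, and \eqref{eq:I2} and \eqref{eq:I3} follow.

\emph{Step 3: the slow routes of group $i+1$ collapse.} From now on, $s$ is in group $i+1$. By \eqref{eq:I1}, $\int_\sigma^{t^*}\kappa\pi_s\,dt=o(1)$. Since $\kappa L=o(1)$, equation \eqref{eq:ring} gives $g_s=1+o(1)$ on $[\sigma,t^*]$.

Hence $y_s=1+o(1)$ on $[t^*,t^*+1]$, and on this interval
\[
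-(2+o(1))L\le(\log g_s)'\le\kappa-(2-o(1))LI^\beta .
\]
By \eqref{eq:I3}, for $0\le a\le1$,
\[
-2La-o(L)\le\log g_s(t^*+a)\le\kappa-(2-3\delta)L\max\{a-\delta,0\}.
\]
In particular, $G_s\le\eps^\delta$ on $[t^*+1+2\delta,t^*+2]$, so $g_s$ increases there. During $[t^*+1,t^*+1+2\delta]$, $\log g_s$ falls by at most $(4\delta+o(1))L$. During $[t^*+1,t^*+2]$, it rises by at most $\kappa$. Altogether,
\[
\big|\log g_s(t^*+a)+2L\min\{a,1\}\big|\le5\delta L\qquad\text{for }0\le a\le2 .
\]
Set $\sigma'=t^*+2$. We have now proved every claim except the condition on the fast rates at $\sigma'$.

\emph{Step 4: the fast routes of group $i+1$ start together.} At time $t^*+1$ we have $y_s=1+o(1)$ and $F_s\le2$. So $f_s(t^*+1-\tau)\le C\lambda$. Let $t=t^*+1+a$ with $2h\le a\le1$. Then $f_s(t-\tau)\le C\lambda e^{Ka}$, while \eqref{eq:I2} gives $G_s(t)\le2e^{-cK^2a}$. Therefore
\[
F_s(t)\le C\big(e^{-cK^2a}+\eps^\alpha\big)e^{\beta Ka}\le Ce^{-\beta Ka}+C\eps^\alpha e^{\beta K}\le1/K .
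\]
By Lemma~\ref{lem:apriori}(d), we have $(\log f_s)'\ge K-2$ and $f_s\ge\lambda/2$ at these times. It follows that
\[
c\lambda e^KK^{-4/\beta}\le f_s(\sigma')\le C\lambda e^K .
\]
The ratio of these bounds is $CK^{4/\beta}\le L^{1/(2\beta)}$. So the group is down at $\sigma'$.
\end{proof}

\paragraph{The wave persists.}
We construct times $0=\sigma_0<\sigma_1<\cdots$, at least $3$ apart, with the following property for every $n\ge0$:
\begin{quote}
$(H_n)$\quad Group $n$ is balanced up to $\sigma_n$ and down at $\sigma_n$, and its sources satisfy $f_s\le\chi$ on $[\sigma_{n-m}+R-1,\sigma_n]$.
\end{quote}
Here the group index is read modulo $m$, and the interval is read as $[-2,\sigma_n]$ when $n<m$. In both cases the interval contains $[\sigma_n-1,\sigma_n]$, since $m\ge R$.

Property $(H_0)$ holds by the choice of initial history. Suppose that $(H_0),\dots,(H_n)$ hold, and consider group $n+1$.

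If $n+1<m$, its input is quiet on $[0,\sigma_n]$ by $(H_n)$, and Lemma~\ref{lem:rec}(b) applies. If $n+1\ge m$, the group was balanced up to $\sigma_{n+1-m}$ and down at that time. Its input is quiet on $(\sigma_{n+1-m}+R,\sigma_n]$ by $(H_n)$, and $\sigma_n-\sigma_{n+1-m}\ge m-1\ge\kappa^{-2}$. So Lemma~\ref{lem:rec}(a) applies. In either case, the group is balanced up to $\sigma_n$, and its sources satisfy $g_s(\sigma_n)\ge1-\sqrt\kappa$.

Lemma~\ref{lem:trans} now provides $\sigma_{n+1}$. The two lemmas together give $g_s\ge\eps^{0.7}$ on $[\sigma_{n+1-m}+R-3,\ \sigma_{n+1}-2]$, or on $[-2,\sigma_{n+1}-2]$ if $n+1<m$. Lemma~\ref{lem:apriori}(c) turns this into the required bound on $f_s$. This proves $(H_{n+1})$.

Finally, for $n\ge1$ and $s$ in group $n$,
\[
y_s(\sigma_n-1)\ge g_s(\sigma_n-2)\ge\tfrac12,\qquad y_s(\sigma_n)\le\eps^{2-5\delta}+\eps\chi\le\kappa .
\]
Every group occurs infinitely often, and $\sigma_n\to\infty$. This proves (iii). \qed

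\end{document}
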